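\documentclass[10pt]{article}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pf}{\noindent {\bf Proof. }}
\newcommand{\epf}{\hfill $\Box$\bigskip}
\newcommand{\M}{{\cal M}}
\newcommand{\T}{{\cal T}}

\title{On Klazar's identities for crossings and nestings in matchings:
a short bijective proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a matching $M$ let $\T(M,l)$ consist of the matchings that arise from $M$
by $l$ successive additions of a first edge. Give crossings and nestings
weights in an abelian group. Klazar proved that if the total weight is equally
distributed on $\T(M,l)$ and $\T(N,l)$ for $l=0,1$, then it is so for every
$l$, and that the same holds when the two weights are exchanged on the side of
$N$. We prove both statements by one explicit bijection. A member of $\T(M,l)$
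amounts to a matching with $l$ edges and a multiset of gaps of $M$, and the
hypothesis tells us how to permute the gaps.
\end{abstract}

\section{Introduction and formulation of the main result}

This note concerns the numbers of crossings and nestings in matchings whose
last edges are prescribed. Klazar \cite{klazar} arranged all matchings in a
tree and showed that, to compare the distributions of these numbers on two
subtrees, one only has to look at the two roots and their children. We give a
short bijective proof of his theorem, in its full generality. First we
introduce the notation needed to state it.

A {\em matching} on $[2n]=\{1,2,\dots,2n\}$ is a partition of this set of
{\em vertices} into $n$ pairs, called {\em edges}. We write $\M(n)$ for the set
of these matchings, with $\M(0)=\{\emptyset\}$. The smaller vertex of an edge is
its {\em opener} and the larger one is its {\em closer}. Edges are ordered by
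their openers. If $a<b<c<d$, the edges $\{a,c\},\{b,d\}$ form a {\em crossing}
and the edges $\{a,d\},\{b,c\}$ form a {\em nesting}. The numbers of crossings
and nestings in $M$ are $cr(M)$ and $ne(M)$. Any set of edges of a matching is
regarded as a matching too, by relabeling its vertices in increasing order.

The vertices of $M\in\M(n)$ cut the line into $2n+1$ {\em gaps}, numbered from
left to right, so that gap $1$ precedes all vertices. For $g\in[2n+1]$ the
{\em child} $M_g$ is obtained by adding to $M$ an edge whose opener precedes
all other vertices and whose closer lies in gap $g$. The $2n+1$ children are
distinct. This parent-child relation defines the {\em tree of matchings}, and
$\T(M,l)$ is the set of descendants of $M$ in the $l$-th generation. Thus
$\T(M,l)$ consists of those $P\in\M(n+l)$ whose last $n$ edges form $M$. In
particular,
$$
\T(M,0)=\{M\}\ \mbox{ and }\ \T(M,1)=\{M_1,M_2,\dots,M_{2n+1}\}.
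$$

For elements $\alpha,\beta$ of an abelian group $(A,+)$ we put
$$
s_{\alpha,\beta}(M)=cr(M)\alpha+ne(M)\beta.
$$
If $f$ is a mapping and $Z$ is a set or a multiset, $f(Z)$ always means the
multiset of the values $f(z)$, $z\in Z$. Sizes of multisets and sums over them
take multiplicities into account.

\begin{theorem}[Klazar {\cite[Theorem 1.1]{klazar}}]\label{main}
Let $A$ be an abelian group, $\alpha,\beta\in A$, $n\ge 0$, and $M,N\in\M(n)$.
Each of the following two identities holds for all $l\ge 0$ as soon as it holds
for $l=0$ and $l=1$.
\begin{enumerate}
\item $s_{\alpha,\beta}(\T(M,l))=s_{\alpha,\beta}(\T(N,l))$.
\item $s_{\alpha,\beta}(\T(M,l))=s_{\beta,\alpha}(\T(N,l))$.
\end{enumerate}
\end{theorem}

For $M=N=\emptyset$, part 2 contains the result of de Sainte-Catherine
\cite{desa} that $cr$ and $ne$ are equidistributed on $\M(l)$, and also the
symmetry of their joint distribution.

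The proof in \cite{klazar} takes five lemmas. It encodes matchings by sequences
over $A$, describes the addition of an edge by an operator on sequences, and
carries an infinite family of auxiliary multiset identities from one level of
the tree to the next by a double induction. Poznanovi\'c and Yan \cite{py}
followed the same plan to obtain an analogue for set partitions. We know of no
other proof of Theorem~\ref{main}.

Our proof adds all $l$ edges at once, which makes the operator, the auxiliary
identities and both inductions unnecessary. Part 1 follows directly from a
description of $\T(M,l)$, Lemma~\ref{split}. Part 2 needs in addition
Lemma~\ref{swap}, which is not new. It is the involution used for matchings by
de M\'edicis and Viennot \cite{dv} and extended to set partitions by Kasraoui
and Zeng \cite{kz}, and the encoding behind it goes back to Touchard
\cite{touc} and Riordan \cite{rior}. We include its short proof, so that
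nothing is taken from elsewhere without proof.

Section 2 contains the whole proof of Theorem~\ref{main}. In Section 3 we
record an explicit formula for the distribution and apply the same argument to
set partitions.

\section{The proof of Theorem~\ref{main}}

The {\em tail} of a matching $K$ is the set of vertices after its last opener;
all of them are closers. Let $d(K)$ be the size of the tail, with
$d(\emptyset)=0$. To $P\in\T(M,l)$ we assign the pair $(K,G)$, where $K$ is the
matching formed by the first $l$ edges of $P$ and the multiset $G$ lists, for
each vertex in the tail of $K$, the gap of $M$ in which it lies.

\begin{lemma}\label{split}
Let $M\in\M(n)$. The mapping $P\mapsto(K,G)$ is a bijection from $\T(M,l)$ onto
the set of all pairs in which $K\in\M(l)$ and $G$ is a multiset of $d(K)$
elements of $[2n+1]$. Every statistic $s=s_{\alpha,\beta}$ satisfies
\begin{equation}\label{weight}
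s(P)=s(K)+s(M)+\sum_{g\in G}\big(s(M_g)-s(M)\big).
\end{equation}
\end{lemma}
\pf
To choose $P\in\T(M,l)$ is to choose $K\in\M(l)$ and to put its vertices,
keeping their order, into the gaps of $M$ so that all its openers lie in gap
$1$. This condition forces the vertices outside the tail into gap $1$, and lets
the vertices of the tail go to arbitrary gaps $g_1\le g_2\le\dots\le g_{d(K)}$.
Such a sequence is the same thing as a multiset $G$, and we have the bijection.

The pairs of edges within $K$ and within $M$ contribute $s(K)+s(M)$ to $s(P)$.
An edge $e$ of $K$ with closer in gap $g$ forms together with $M$ the child
$M_g$. Hence the pairs made of $e$ and an edge of $M$ contribute $s(M_g)-s(M)$.
If the closer of $e$ is not in the tail, then $e$ lies wholly to the left of
$M$ and this contribution is $0$. Summing over $e$ gives (\ref{weight}).
\epf

\begin{lemma}[\cite{dv,kz}]\label{swap}
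There is an involution $K\mapsto K^*$ on $\M(l)$ that preserves the set of
openers and satisfies $cr(K^*)=ne(K)$ and $ne(K^*)=cr(K)$.
\end{lemma}
\pf
The matchings with a given set of openers are built by going through the
closers from left to right and joining each closer $c$ to one of the still
unused openers before it. The number $m_c$ of candidates is the number of
openers before $c$ minus the number of closers before $c$, whatever the earlier
choices were. Record the choice by the numbers $a_c$ and $b_c$ of candidates
lying to the left and to the right of the chosen one. Our matchings then
correspond bijectively to the lists of pairs $(a_c,b_c)$ of nonnegative
integers with $a_c+b_c=m_c-1$.

Among the edges that close after $c$, the edge ending in $c$ is nested with the
$a_c$ edges starting at the candidates on the left and crosses the $b_c$ edges
starting at the candidates on the right; the remaining ones start after $c$.
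So $ne(K)=\sum_c a_c$ and $cr(K)=\sum_c b_c$, and we get $K^*$ by exchanging
$a_c$ and $b_c$ for every $c$.
\epf

\noindent
{\bf Proof of Theorem~\ref{main}.}
Let $s=s_{\alpha,\beta}$. In part 1 put $t=s_{\alpha,\beta}$ and $K'=K$, and in
part 2 put $t=s_{\beta,\alpha}$ and $K'=K^*$. In both cases $K\mapsto K'$
permutes $\M(l)$, $t(K')=s(K)$, and $d(K')=d(K)$ because the openers are
preserved.

The hypothesis for $l=0$ says that $t(N)=s(M)$. The hypothesis for $l=1$ says
that there is a permutation $\sigma$ of $[2n+1]$ with $t(N_{\sigma(g)})=s(M_g)$
for all $g$. By Lemma~\ref{split}, the rule
$$
(K,G)\mapsto(K',\sigma(G))
$$
defines a bijection $P\mapsto Q$ from $\T(M,l)$ to $\T(N,l)$, and
\begin{eqnarray*}
t(Q)&=&t(K')+t(N)+\sum_{g\in G}\big(t(N_{\sigma(g)})-t(N)\big)\\
&=&s(K)+s(M)+\sum_{g\in G}\big(s(M_g)-s(M)\big)\ =\ s(P).
\end{eqnarray*}
Therefore $s(\T(M,l))=t(\T(N,l))$.
\epf

We illustrate the bijection on the pair from \cite[Corollary 1.5]{klazar},
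writing matchings as words in which equal letters form an edge. Let $M=abba$,
$N=aabb$, $s=cr$, and $t=ne$. The children of $M$ have $0,1,2,1,0$ crossings
and those of $N$ have $0,0,1,1,2$ nestings, so we may let $\sigma$ send
$1,2,3,4,5$ to $1,3,5,4,2$. The matching $P=xyabxbay$, which has three
crossings, gives $K=xyxy$ and $G=\{3,5\}$. Then $K^*=xyyx$ and
$\sigma(G)=\{2,5\}$, and we get $Q=xyayabbx$, which has three nestings.

\section{Further applications and concluding remarks}

Lemma~\ref{split} also tells what the distribution on $\T(M,l)$ is. Write
$w(M)=p^{cr(M)}q^{ne(M)}$ and let $h_d$ be the complete homogeneous symmetric
polynomial of degree $d$, that is, the sum of all monomials of this degree.

\begin{proposition}
For every $M\in\M(n)$ and $l\ge 0$,
$$
\sum_{P\in\T(M,l)}w(P)=w(M)\sum_{K\in\M(l)}w(K)\,
h_{d(K)}\bigg(\frac{w(M_1)}{w(M)},\dots,\frac{w(M_{2n+1})}{w(M)}\bigg).
$$
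\end{proposition}
\pf
Use (\ref{weight}) in the multiplicative group of Laurent monomials in $p,q$
and sum over all pairs $(K,G)$.
\epf

The edges of a set partition $\lambda$ of $[n]$ join consecutive elements of
its blocks, and crossings, nestings and $s_{\alpha,\beta}$ are defined as
before. Let $\T(\lambda,l)$ now denote the set of partitions of $[l+n]$ that
induce $\lambda$ on the last $n$ elements, and $\T(\lambda,l,m)$ the set of
those among them with $m$ blocks. In place of Lemma~\ref{swap} we quote
\cite[Theorem 1.2]{kz}: there is an involution on the partitions of $[n]$ that
exchanges $cr$ and $ne$ and preserves the set of minima and the set of maxima
of the blocks. With subsets in place of multisets, our argument gives the main
theorem of \cite{py}.

\begin{theorem}[Poznanovi\'c and Yan]
Let $\lambda,\pi$ be nonempty set partitions, $s=s_{\alpha,\beta}$, and
$t\in\{s_{\alpha,\beta},s_{\beta,\alpha}\}$. If $s(\T(\lambda,l))=t(\T(\pi,l))$
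for $l=0,1$, then $s(\T(\lambda,l,m))=t(\T(\pi,l,m))$ for all $l,m\ge 0$.
\end{theorem}
\pf
Let $\lambda$ have $k$ blocks. In one of its children the new element is a
singleton and the value of $s$ is $s(\lambda)$. In the other children
$\lambda_g$, $g\in[k]$, the new element joins the $g$-th block. The hypothesis
thus implies that $\pi$ has $k$ blocks too, that $t(\pi)=s(\lambda)$, and that
$t(\pi_{\sigma(g)})=s(\lambda_g)$ for some permutation $\sigma$ of $[k]$ and
all $g$.

For $P\in\T(\lambda,l)$ let $G\subset[k]$ list the blocks of $\lambda$ that
receive new elements, and let $K$ be the partition induced by $P$ on the $l$
new elements together with the least old elements of these blocks. Gluing the
two parts back shows that $P\mapsto(K,G)$ is a bijection onto the pairs in
which $G\subset[k]$ and $K$ is a partition of $[l+|G|]$ whose last $|G|$
elements are maxima but not minima of blocks. If $K$ has $j$ blocks, $P$ has
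$j+k-|G|$ blocks. The edges of $P$ are those of $K$ and those of $\lambda$. For
each $g\in G$ one edge of $K$ enters the $g$-th block and forms $\lambda_g$
together with $\lambda$, and the other edges of $K$ lie to the left of
$\lambda$. So (\ref{weight}) holds with $\lambda$ in place of $M$. Let $K'=K$
if $t=s$, and otherwise let $K'$ be the image of $K$ under the quoted
involution. Then $(K,G)\mapsto(K',\sigma(G))$ is a bijection from
$\T(\lambda,l,m)$ to $\T(\pi,l,m)$ that carries $s$ to $t$.
\epf

\noindent
{\bf Concluding remarks.} Sums over weakly increasing sequences of gaps, and
their invariance under permutations, already occur in \cite[Section 2]{klazar}.
The auxiliary multiset $f_0^r(seq_{\alpha,\beta}(M))$ used there consists of
the elements $s(M)+\sum_{g\in G}(s(M_g)-s(M))$ with $|G|=r$, and it serves to
strengthen the induction hypothesis. What Lemma~\ref{split} adds is that these
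multisets $G$, paired with the matchings $K$, are the descendants of $M$
themselves. Once this is seen, no induction is left to do.

\begin{thebibliography}{9}

\bibitem{kz}
A. Kasraoui and J. Zeng, Distribution of crossings, nestings and alignments of
two edges in matchings and partitions, {\em Electron. J. Combin.} {\bf 13}
(2006), R33; arXiv:math/0601081.

\bibitem{klazar}
M. Klazar, On identities concerning the numbers of crossings and nestings of
two edges in matchings, {\em SIAM J. Discrete Math.} {\bf 20} (2006), 960--976;
arXiv:math/0503012.

\bibitem{dv}
A. de M\'edicis and X. G. Viennot, Moments des $q$-polyn\^omes de Laguerre et
la bijection de Foata--Zeilberger, {\em Adv. in Appl. Math.} {\bf 15} (1994),
262--304.

\bibitem{py}
S. Poznanovi\'c and C. Yan, Crossings and nestings of two edges in set
partitions, {\em SIAM J. Discrete Math.} {\bf 23} (2009), 787--804;
arXiv:0710.1816.

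\bibitem{rior}
J. Riordan, The distribution of crossings of chords joining pairs of $2n$
points on a circle, {\em Math. Comp.} {\bf 29} (1975), 215--222.

\bibitem{desa}
M. de Sainte-Catherine, {\em Couplages et Pfaffiens en combinatoire, physique
et informatique}, thesis, Universit\'e de Bordeaux I, 1983.

\bibitem{touc}
J. Touchard, Sur un probl\`eme de configurations et sur les fractions
continues, {\em Canad. J. Math.} {\bf 4} (1952), 2--25.

\end{thebibliography}

\end{document}
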